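# Fully passive twin-field quantum key distribution beyond the active key rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Twin-field quantum key distribution (TF-QKD) overcomes the repeaterless bound, but its modulators can leak the users' settings. Passive-decoy TF-QKD still encodes the key actively, and the known fully passive scheme loses about 1.2 orders of magnitude in key rate. We show that this loss is not intrinsic. In our scheme each user transmits one arm of a down-conversion source and applies one fixed measurement to the other arm: photon counting with a weak heterodyne tap. We prove composable finite-key security against coherent attacks, with no assumption on the sources and no photon-number cutoff. On a long pure-loss link with single-arm transmittance $t$, the asymptotic rate is $0.048t$ at 90% local counting efficiency, about ten times the earlier fully passive rate. At 96% it exceeds $0.0714t$, which is the most the actively modulated coherent-state code mode can give with any number of decoy states. For ideal counters it exceeds $0.106t$.

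## I. INTRODUCTION

Quantum key distribution (QKD) lets two remote users, Alice and Bob, establish a key whose secrecy follows from quantum mechanics [1]. Without a middle station, a channel of transmittance $\eta$ yields at most $-\log_2(1-\eta)$ secret bits per use [2]. TF-QKD [3] reaches a rate of order $\sqrt\eta$ through single-photon interference at an untrusted station, Charlie. Its variants include the sending-or-not-sending protocol [4] and the protocols whose code states are $|\pm\sqrt\mu\rangle$ [5–7]. They rely on modulators, which can leak the settings to an eavesdropper, Eve.

Teng et al. [8] generated the decoy states of TF-QKD passively and obtained asymptotic rates comparable to those of active decoys. Their code mode still needs an intensity modulator and a phase modulator, and they left the side channels of phase modulation as an open problem. Wang, Wang, Chau and Lo [9] then removed all modulators by post-selecting the random phases of laser pulses. Their rate is about 1.2 orders of magnitude below the active one, and their finite-size analysis is preliminary. Gaussian-modulated TF-QKD [10,11] has a modulator-free equivalent, in which each user heterodynes one arm of a two-mode squeezed vacuum. Its rate is similarly low, and its analyses assume a photon-number cutoff [10] or collective attacks [11]. Outside the twin-field setting, the cost of post-selection has been reduced with down-conversion sources [12] and with masked active modulators [13].

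In this paper we propose a TF-QKD scheme with no modulator whose rate, for efficient local counters, is higher than the infinite-decoy limit of Refs. [5–9]. The key is taken from photon number, so no phase has to be post-selected. The same fixed measurement gives unbiased estimates of the single-photon gain and phase error, so no decoy states are needed.

Several ingredients are known. Down-conversion with a number-resolving detector is the original passive-decoy source [14]. Heralding single-photon entanglement between two pair sources goes back to Ref. [15] and was demonstrated with down-conversion in Ref. [16]. It also underlies device-independent proposals that switch their measurements actively [17]. Encoding the bit in which user emitted the photon is the idea of Ref. [4]. Quadrature measurements have been used to witness such entanglement [18] and to bound phase errors [19]. We also use the inversion of detector loss [20] and the sampling approach to min-entropy [21]. Our contributions are the fixed-measurement protocol, its finite-key proof, and the resulting advantage over active modulation.

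Section II gives the protocol and its security statement. Section III calculates the key rate and compares it with earlier schemes. Section IV concludes, and the appendices contain the proofs.

## II. FULLY PASSIVE TF-QKD PROTOCOL

Alice and Bob have identical setups. In each trial a pulsed down-conversion source nominally emits

$$\sqrt{1-x}\,\sum_{n\ge0}x^{n/2}|n\rangle_{\rm idler}|n\rangle_{\rm signal}.\tag{1}$$

The signal goes to Charlie. The idler enters a local module, where a fixed beam splitter sends most of it to a number-resolving counter and a small part to a heterodyne detector. The module outputs a count $k$ and a complex number $\gamma$.

Besides private randomness and an authenticated channel, we make two assumptions.

**(A1) The modules are calibrated and memoryless.** Each idler photon, in any mode, is counted with probability $\xi$. A fraction $\tau$ of the mode matched to the local oscillator reaches an ideal heterodyne detector. Thus a coherent input with total mean photon number $I$ and matched amplitude $\alpha$ gives a Poisson count of mean $\xi I$ and an independent $\gamma$ with density $\pi^{-1}e^{-|\gamma-\sqrt\tau\alpha|^2}$. We take $2/3\le\xi<1$ and $0<\tau\le\min(1-\xi,1/4)$.

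**(A2) The modules are closed.** Neither their outcomes nor the light lost inside them leaks out.

Equation (1) is used only to calculate rates. In the security proof, Eve may prepare all the idlers in any joint multimode state.

Logarithms are to base 2. We write $h(\cdot)$ for the binary entropy and $h(a,b)=(a+b)\,h\big(a/(a+b)\big)$. Put

$$w=1-1/\xi,\qquad g_0(k)=w^k,\qquad g_1(k)=kw^{k-1}/\xi .$$

For a trial in which Charlie announces the sign $s=\pm1$, define

$$F_{mn}=g_m(k_A)\,g_n(k_B),\qquad C=\frac{2s}{\tau}\,{\rm Re}(\gamma_A^*\gamma_B)\,w^{k_A+k_B}.\tag{2}$$

**Lemma 1.** *For every state of the two idlers and $m,n\in\{0,1\}$, the mean of $F_{mn}$ is the probability that the idlers contain $m$ and $n$ photons. The mean of $C$ is the expectation of $X=s(|10\rangle\langle01|+|01\rangle\langle10|)$, where the photon is in the matched mode and all other modes are empty. Moreover $\mathbb E\,C^4\le64/\tau^4$.*

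Fix a design phase-error rate $q\in(0,1/2)$. Let $a_0=-\log(1-\xi/2)$ and $a_1=2h(\xi/2)-a_0$. The protocol uses two scores:

$$F_Z=a_0F_{01}+a_1F_{10}+h(\xi)F_{11},\tag{3}$$

$$F_X=\tfrac12(F_{01}+F_{10}+C)\log(1-q)+\tfrac12(F_{01}+F_{10}-C)\log q.\tag{4}$$

Here $F_Z$ estimates the randomness of Alice's count, and $-F_X$ estimates how much of it Eve can know. The users fix in advance a block size $N$, a test probability $p\in(0,1)$, a constant $\lambda>0$ and thresholds $c_Z,c_X$.

**Step 1.** In each trial Alice and Bob send their signals to Charlie and record $(k_A,\gamma_A)$ and $(k_B,\gamma_B)$.

**Step 2.** Charlie interferes the signals on a balanced beam splitter. If exactly one of his two detectors clicks, he announces success and the sign $s$ of that detector. Steps 1 and 2 are repeated until there are $N$ successes.

**Step 3.** Alice then labels each successful trial independently and publicly. It is a test trial with probability $p$ and a code trial otherwise.

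**Step 4.a.** The users publish their outcomes in the test trials. They abort unless

$$\sum_{\rm test}\big(F_j-\lambda F_j^2\big)\ge pNc_j\qquad\text{for both }j=Z,X.\tag{5}$$

**Step 4.b.** In each code trial both users announce whether their count is at most 1. If both counts are, Alice's raw bit is $k_A$. Otherwise the trial is discarded.

**Step 5.** Alice sends an error-correction message of ${\rm leak}_{\rm EC}$ bits and a two-universal hash of $\lceil\log(1/\varepsilon_{\rm cor})\rceil$ bits. Bob decodes using his counts, and they abort if his hash differs. Otherwise they compress the raw key to $\ell$ bits by two-universal hashing.

No optical element depends on any choice made by the users. To state the key length, put

$$b=\max\Big\{\log\frac1{1-\xi},\ \log\frac1q\Big\},\qquad \theta=\frac{p\lambda}{1-p},\qquad V=25\,(b/\tau)^4,$$

$$\Delta=(1-p)N\,(\theta b^2+\lambda^3V)+\frac2\theta\ln\frac1\varepsilon .\tag{6}$$

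**Theorem 1.** *Assume (A1), (A2), $\theta b\le1$ and $0<\varepsilon<1$. If*

$$\ell\le(1-p)N(c_Z+c_X)-2\Delta-{\rm leak}_{\rm EC}-\Big\lceil\log\frac1{\varepsilon_{\rm cor}}\Big\rceil-2\log\frac1\varepsilon,\tag{7}$$

*then the protocol is $\varepsilon_{\rm cor}$-correct and $4\varepsilon$-secret against arbitrary attacks.*

Secrecy has its usual composable meaning: the trace distance to a uniform key independent of Eve, weighted by the probability of not aborting. For fixed $p$ and $\lambda\propto N^{-1/2}$, the correction $\Delta$ is $O(\sqrt N)$. Lemma 1 and Theorem 1 are proved in Appendix A.

## III. CALCULATION OF THE KEY RATES

Consider an honest symmetric link with independent trials. Per emitted trial, let $Q_{mn}$ be the probability of success with $(m,n)$ idler photons, and let $P_{kl}$ be the probability of success with counts $(k_A,k_B)=(k,l)$. Put $Q_1=Q_{10}+Q_{01}$. Define the phase-error rate $e_1$ by letting $Q_1(1-2e_1)$ be the mean of $C$, with $C=0$ in failed trials.

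For $e_1<1/2$, Appendix B shows that Eq. (7) achieves, as $N\to\infty$, every rate below

$$R=Q_1\big[h(\xi/2)-h(e_1)\big]+Q_{11}h(\xi)-f\big[h(P_{00},P_{10})+h(P_{01},P_{11})\big],\tag{8}$$

where $f\ge1$ is the error-correction inefficiency. The tap $\tau$ affects only the speed of convergence.

Let $t$ be the transmittance of one arm, including Charlie's detection efficiency, and put $u=1-t/2$. Let $d$ be the dark-count probability of each of his detectors. We model misalignment as a flip of $s$ with probability $e_d$. For the source (1),

$$Q_1=2x(1-x)^2(1-d)\,[t+2d(1-t)],\qquad e_1=\frac{e_dt+d(1-t)}{t+2d(1-t)},$$

$$Q_{11}=2x^2(1-x)^2(1-d)\,[tu+d(1-t)^2].\tag{9}$$

The $P_{kl}$ are given in closed form by Eqs. (B2) and (B3). All idler loss is counted in $\xi$, which is therefore the overall heralding efficiency.

We now compare with active modulation on the pure-loss channel, where $d=e_d=0$ and $f=1$. Lin and Lütkenhaus [7] found the exact rate of the code states $|\pm\sqrt\mu\rangle$ with infinitely many test states:

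$$R_{\rm act}=\max_\mu\,(1-e^{-2\mu t})\Big[1-h\Big(\frac{1-e^{-4\mu u}}2\Big)\Big].\tag{10}$$

Eve can keep the lost light and Charlie's post-measurement state without changing any statistics. Her two conditional states then have overlap $e^{-4\mu u}$ in modulus, which gives Eq. (10). Hence no decoy analysis of this code mode, active or passive, can exceed $R_{\rm act}$.

The function $2\nu[1-h((1-e^{-4\nu})/2)]$ has maximum $0.0714$, at $\nu\approx0.1146$ [7]. Setting $\nu=\mu u$ and using $1-e^{-2\mu t}\le2\mu t$ gives

$$R_{\rm act}<0.0715\,t/u.\tag{11}$$

For our scheme put $z=x(1-\xi)$, $r=z/(1-z)$ and $y=x\xi/(1-z)$, and define

$$G=2x(1-x)^2\big[h(\xi/2)+x\,h(\xi)\big],$$

$$L=(1-y)^2\Big[h\big(2r,\;y(1+3r)\big)+h\big(y(1+3r),\;y^2(2+4r)\big)\Big].\tag{12}$$

**Theorem 2.** *On the pure-loss channel with $f=1$:*

*(i) For all $0<t\le1$, $\;R\ge t\,[\,G-L-t\,x^2(1-x)^2h(\xi)\,]$.*

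*(ii) With $x$ as in Table I, $R>R_{\rm act}$ for all $t\le0.05$ when $\xi=0.96$, and for all $t\le0.3$ when $\xi=0.98$.*

*(iii) For every $0<t\le1$ there is an $x$ such that $R>R_{\rm act}$ whenever $\xi$ is close enough to 1.*

**Table I.** Direct evaluation of Eq. (12). The last column, rounded down, bounds $R/t$ from below as $t\to0$. The values of $x$ are convenient choices, not exact optima.

| $\xi$ | $x$ | $G$ | $L$ | $G-L$ |
|---|---|---|---|---|
| 0.70 | 0.05 | 0.0883 | 0.0753 | 0.0129 |
| 0.80 | 0.08 | 0.1393 | 0.1142 | 0.0250 |
| 0.90 | 0.10 | 0.1684 | 0.1198 | 0.0486 |
| 0.96 | 0.12 | 0.1910 | 0.1171 | 0.0739 |
| 0.98 | 0.14 | 0.2111 | 0.1243 | 0.0868 |
| $\to1$ | 0.15 | 0.2168 | 0.1098 | 0.1069 |

Suppose Charlie has the 20% detectors of Ref. [8] and the fiber loss is 0.2 dB/km. Then part (ii) covers every distance at $\xi=0.98$, and every Alice–Bob distance above 61 km at $\xi=0.96$.

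The gap of 1.2 orders of magnitude in Ref. [9] was reported with no misalignment and $f=1$. Combined with Eq. (11), it places that scheme at no more than about $0.0045t$ at long distance. Table I is higher by a factor of nearly 3 at $\xi=0.7$, about 10 at $\xi=0.9$, and about 16 at $\xi=0.96$. The Gaussian-modulated rate reported at 300 km in Ref. [11] corresponds to about $0.003t$, with 95% reconciliation efficiency and $d=10^{-8}$.

The advantage over active modulation also survives the values $e_d=0.03$ and $f=1.15$ used in Ref. [8]. For $d\ll t\ll1$, Eq. (8) gives $0.040t$ at $\xi=0.98$ and $x=0.08$. Equation (10), with $f\,h(e_d)$ subtracted inside the bracket, peaks near $0.034t$.

## IV. CONCLUSION AND DISCUSSION

We have given a TF-QKD scheme with no modulator, proved its finite-key security against coherent attacks, and shown that its asymptotic rate can exceed the infinite-decoy rate of the active coherent-state code mode. The phase-modulation side channel left open in Ref. [8] is absent. Intensity fluctuations, spectral imperfections and correlations between pulses may lower the rate, but they cannot break security, because Theorem 1 holds for every idler state.

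Some detector imperfections are already covered by the theorem:

- Poissonian dark counts of the local counter are equivalent to background photons in an unmatched mode.
- Calibrated Gaussian electronic noise is equivalent to a smaller $\tau$ after $\gamma$ is rescaled.
- If a counter saturates above some count of at least 2, each summand of Eq. (5) can be replaced by its infimum over the compatible counts. This only makes the test stricter.

The scheme also has costs. It needs down-conversion sources and efficient number-resolving counters, whereas Refs. [8,9] use attenuated lasers. Our rates are per pulse, and the counters may limit the clock rate. The modules must be calibrated and protected from injected light so that (A1) and (A2) hold. The variance of $C$ grows as $\tau^{-2}$, so a weak tap requires long blocks, and we claim the rate advantage only asymptotically. We claim no advantage over protocols that use ideal single-photon sources or active feed-forward [22]. Whether lasers and linear optics alone can close the gap to active modulation remains open.

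## APPENDIX A: SECURITY OF THE PROTOCOL

### 1. Proof of Lemma 1

We first show that $\mathbb E\,|\gamma|^4w^{4k}\le2$ for one module and any input. The corresponding operator is diagonal in the Fock basis, because the function does not depend on the phase of $\gamma$. If $j$ photons reach an ideal heterodyne detector, then $\mathbb E|\gamma|^4=(j+1)(j+2)\le2\cdot3^j$.

The photons of a Fock state are routed independently. So $m$ photons in the matched mode give at most

$$2\big[(1-\xi-\tau)+3\tau+\xi w^4\big]^m\le2,$$

since $1-\xi\le1/3$, $2\tau\le1/2$ and $|w|\le1/2$. Each photon in another mode contributes a further factor $1-\xi+\xi w^4\le1$. Taking the tensor product for the two modules gives $\mathbb E\,C^4\le(2/\tau)^4\cdot4=64/\tau^4$.

Also $|g_0|\le1$ and $|g_1|\le3/2$. The means of $g_0$, $g_1$ and $\gamma w^k$ are therefore represented by bounded operators, and such operators are determined by their coherent-state expectations. Using (A1) and $\xi(1-w)=1$,

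$$\mathbb E\,g_0=e^{-I},\qquad \mathbb E\,g_1=Ie^{-I},\qquad \mathbb E\,\gamma w^k=\sqrt\tau\,\alpha\,e^{-I}.$$

These are the expectations of the vacuum projector, the one-photon projector and $\sqrt\tau\,|0\rangle\langle1|$, respectively. Taking tensor products proves the lemma. ∎

We also need moment bounds for the scores. Since $a_0,a_1\ge0$ and $a_0+a_1\le2$, we have $|F_Z|\le21/4<b/\tau$. Minkowski's inequality and $\tau\le1/4$ give

$$(\mathbb E F_X^4)^{1/4}\le3b+\sqrt2\,b/\tau\le2.2\,b/\tau .$$

Hence both scores have fourth moment at most $V$ in every state.

### 2. A sampling bound

**Lemma 2.** *Let $N$ systems be in an arbitrary joint state. Each is independently tested with probability $p$, which gives a real outcome $F$. Otherwise it is measured to give an outcome $T$ with $|T|\le b$. Suppose that $\mathbb EF=\mathbb ET$ and $\mathbb EF^4\le V$ for every state of each system, and that $\theta b\le1$. Then for any $c$,*

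$$\Pr\Big[\sum_{\rm test}(F-\lambda F^2)\ge pNc\ \text{ and }\ \sum_{\rm code}T<(1-p)Nc-\Delta\Big]\le\varepsilon^2 .$$

*Proof.* For all real $v$ we have $e^{v-v^2}\le1+v+v^4$. For $v\ge-1/2$ this follows from $\ln(1+v)\ge v-v^2$. For $v<-1/2$ the left side is below $0.48$, while the right side is at least $1-\frac34\,4^{-1/3}>0.52$. We also use $e^v\le1+v+v^2$ for $|v|\le1$.

Let $M_i=e^{\lambda F-\lambda^2F^2}$ if system $i$ is tested, and $M_i=e^{-\theta T}$ otherwise. For every state of that system,

$$\mathbb EM_i\le p\,(1+\lambda\,\mathbb EF+\lambda^4V)+(1-p)(1-\theta\,\mathbb ET+\theta^2b^2).$$

The linear terms cancel because $p\lambda=(1-p)\theta$. So the positive operator representing $M_i$ has norm at most $e^{\beta}$, where $\beta=(1-p)\theta(\theta b^2+\lambda^3V)$.

The mean of $\prod_iM_i$ is the expectation of the tensor product of these operators, and is therefore at most $e^{N\beta}$. On the event in the lemma, $\prod_iM_i>e^{\theta\Delta}$. Markov's inequality bounds its probability by $e^{N\beta-\theta\Delta}=\varepsilon^2$. ∎

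### 3. Proof of Theorem 1

Correctness follows from the two-universal verification hash, so it remains to prove secrecy. By (A2), the local measurements can be postponed until Charlie has made all his announcements. We fix these announcements, since a bound that holds for each value also holds on average. The users then hold $N$ idler pairs in an arbitrary joint state with Eve's system $E$.

*A virtual measurement.* Label the modes of each idler by $\nu=0,1,\dots$, with $\nu=0$ the matched mode. In each code trial, insert a projective measurement with two kinds of outcome:

- "single, $\nu$", which projects onto the qubit spanned by $|1_\nu0\rangle$ and $|01_\nu\rangle$;
- the photon numbers $(m,n)$, for $m+n\ne1$.

After "single, $\nu$" with $\nu\neq0$, flip the relative sign of the two basis states with probability $1/2$. These operations commute with the counters' measurement operators, and $\gamma$ is never used in code trials. They therefore leave the joint state of the counts, the test data and $E$ unchanged.

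We give Eve a record $\Lambda$. It contains the trial labels, the test data, the virtual outcomes, and the counts of all code trials other than the single and $(1,1)$ trials. Single and $(1,1)$ trials are never discarded, so $\Lambda$ determines every announcement in Step 4. Given $\Lambda$, Alice's raw key is equivalent to the string $\mathbf k$ of her counts in the single and $(1,1)$ trials. In a $(1,1)$ trial her count is 1 with probability $\xi$, independently of everything else.

Let $\rho=\bigoplus_\Lambda\rho^\Lambda$ be the subnormalized state of the record, the qubits and $E$, restricted to records that pass Eq. (5). Sums over $\Lambda$ include integration over the heterodyne data.

*Phase errors.* Suppose each qubit were measured in the basis

$$|\pm\rangle=(|1_\nu0\rangle\pm s|01_\nu\rangle)/\sqrt2 .$$

Set $T_X=\log(1-q)$ for outcome $+$, $T_X=\log q$ for outcome $-$, and $T_X=0$ in trials that are not single. Because of the random flip, the measurement operators for $\pm$ are $(\Pi_1\pm X)/2$, where $\Pi_1$ projects onto total photon number one. Lemma 1 then gives $\mathbb ET_X=\mathbb EF_X$.

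Put $B_j=(1-p)Nc_j-\Delta$. Let $J_\Lambda$ be the set of sign strings $\sigma$ whose total $T_X(\sigma)$ is at least $B_X$, and let $\Pi$ project onto these strings for each $\Lambda$. Lemma 2 gives ${\rm Tr}[(1-\Pi)\rho]\le\varepsilon^2$. By the gentle measurement inequality,

$$\|\rho-\Pi\rho\Pi\|_1\le2\varepsilon.\tag{A1}$$

Since $\sum_\sigma2^{T_X(\sigma)}=1$, we have $|J_\Lambda|\le2^{-B_X}$. The pinching inequality yields

$$\Pi\rho^\Lambda\Pi\le2^{-B_X}\sum_{\sigma\in J_\Lambda}|\sigma\rangle\langle\sigma|\otimes\langle\sigma|\rho^\Lambda|\sigma\rangle.\tag{A2}$$

*Randomness of the counts.* Now let the counters act instead, and call this channel $\mathcal M$. Its output includes Bob's counts. Define $T_Z$ as follows:

- in a single trial, $T_Z=-\log(\xi/2)$ if $k_A=1$ and $T_Z=-\log(1-\xi/2)$ if $k_A=0$;
- in a $(1,1)$ trial, $T_Z=-\log\xi$ if $k_A=1$ and $T_Z=-\log(1-\xi)$ if $k_A=0$;
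- in every other trial, $T_Z=0$.

Then $|T_Z|\le b$. For photon numbers $(0,1)$, $(1,0)$ and $(1,1)$, the mean of $T_Z$ is $a_0$, $a_1$ and $h(\xi)$, respectively. Lemma 1 therefore gives $\mathbb ET_Z=\mathbb EF_Z$.

Let $\mathcal D$ delete the outcomes whose total $T_Z(\mathbf k)$ is below $B_Z$. Lemma 2 gives $\|\mathcal M\rho-\mathcal D\mathcal M\rho\|_1\le\varepsilon^2$. Together with Eq. (A1), the state $\tilde\rho=\mathcal D\mathcal M(\Pi\rho\Pi)$ satisfies

$$\|\mathcal M\rho-\tilde\rho\|_1\le\varepsilon^2+2\varepsilon\le3\varepsilon.\tag{A3}$$

In both $|+\rangle$ and $|-\rangle$, Alice counts a photon with probability $\xi/2$. So in every product state $|\sigma\rangle$, the string $\mathbf k$ has probability exactly $2^{-T_Z(\mathbf k)}$. Applying $\mathcal D\mathcal M$ to Eq. (A2) and summing over Bob's counts gives

$$\tilde\rho_E^{\Lambda,\mathbf k}\le2^{-B_X-B_Z}\,\rho_E^\Lambda\qquad\text{for all }\Lambda,\mathbf k.\tag{A4}$$

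*Privacy amplification.* We use the leftover hash lemma [23] in the following form. Suppose a classical–quantum state has blocks $\rho^{\mathbf k}_E\le2^{-H}\omega_E$. After two-universal hashing to $\ell$ bits, its trace-norm difference from a uniform key, independent of $E$ and the seed, is at most $2^{(\ell-H)/2}\,{\rm Tr}\,\omega_E$.

Requiring verification to succeed only decreases the left side of Eq. (A4). The messages of Step 5 contain $\ell'={\rm leak}_{\rm EC}+\lceil\log(1/\varepsilon_{\rm cor})\rceil$ bits. With these messages given to Eve, the hypothesis of the lemma holds for each $\Lambda$ with

$$\omega=\rho_E^\Lambda\otimes2^{-\ell'}\mathbb 1,\qquad H=B_X+B_Z-\ell'.$$

Summing over $\Lambda$ and using Eq. (7), the trace-norm difference for $\tilde\rho$ is at most $\varepsilon$. By Eq. (A3) and the triangle inequality, the trace distance for the real state is at most $\frac12(3\varepsilon+\varepsilon+3\varepsilon)<4\varepsilon$. ∎

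## APPENDIX B: PHOTON STATISTICS AND KEY RATES

### 1. The asymptotic limit

Take $p=\lambda=N^{-1/4}$. Let $c_j$ be the honest mean of $F_j$ given success, minus a fixed $\delta>0$. Then $\Delta=o(N)$, and by Chebyshev's inequality the test (5) is passed with probability tending to one.

By Lemma 1 and $Q_{10}=Q_{01}$, the means of the scores per emitted trial are

$$Q_1h(\xi/2)+Q_{11}h(\xi)\qquad\text{and}\qquad Q_1\big[(1-e_1)\log(1-q)+e_1\log q\big].$$

The entropy of Alice's kept bit given Bob's count is $h(P_{00},P_{10})+h(P_{01},P_{11})$ per emitted trial. By the Slepian–Wolf theorem, any larger message rate suffices for error correction. Letting $\delta\to0$ and $q\to e_1$ gives Eq. (8).

### 2. The honest link

Let $\hat n_\pm$ count the photons in the sum and difference of the two signal modes. Including channel loss, the event that only detector $\pm$ clicks is described by

$$E_\pm=(1-d)(1-t)^{\hat n_\mp}-(1-d)^2(1-t)^{\hat n_++\hat n_-}.\tag{B1}$$

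This operator is real in the Fock basis. For the source (1), the unnormalized idler state is therefore $(1-x)^2x^{\hat n/2}E_\pm x^{\hat n/2}$, where $\hat n$ is the total photon number.

The operator $(1-t)^{\hat n_\mp}$ is the second quantization $\Gamma(S_\pm)$ of

$$S_\pm=\begin{pmatrix}u&\pm t/2\\ \pm t/2&u\end{pmatrix}.$$

Define the yields $Y_{mn}=\langle mn|E_++E_-|mn\rangle$. The identity ${\rm Tr}\,\Gamma(A)=1/\det(1-A)$, applied to $A={\rm diag}(v_1,v_2)S_\pm$, gives their generating function $Y=\sum_{m,n}Y_{mn}v_1^mv_2^n$:

$$Y(v_1,v_2)=\frac{2(1-d)}{1-u(v_1+v_2)+(1-t)v_1v_2}-\frac{2(1-d)^2}{[1-(1-t)v_1][1-(1-t)v_2]}.\tag{B2}$$

We have $Q_{mn}=(1-x)^2x^{m+n}Y_{mn}$. The off-diagonal entry of $S_\pm$ gives

$$Q_1(1-2e_1)=2x(1-x)^2(1-d)\,t\,(1-2e_d).$$

These relations prove Eq. (9). Since the counts are binomial, for $k,l\in\{0,1\}$,

$$P_{kl}=(1-x)^2(x\xi)^{k+l}\,\partial_{v_1}^k\partial_{v_2}^lY\big|_{v_1=v_2=z}.\tag{B3}$$

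### 3. Proof of Theorem 2

(i) For $d=0$, success requires at least one detected photon, so $Y_{mn}\le(m+n)t$. Also

$$\sum_{m,n}(m+n)v_1^mv_2^n=\frac{1}{(1-v_1)(1-v_2)}\Big[\frac{v_1}{1-v_1}+\frac{v_2}{1-v_2}\Big].$$

Substituting into Eq. (B3) and using $(1-x)/(1-z)=1-y$ gives

$$P_{kl}\le t\,(1-y)^2y^{k+l}\big[(k+l)(1+r)+2r\big].$$

The function $h(a,b)$ is homogeneous of degree one and nondecreasing in each argument. The error-correction term in Eq. (8) is therefore at most $tL$. By Eq. (9) with $e_1=0$, the other terms equal $tG-t^2x^2(1-x)^2h(\xi)$.

(ii) In both cases $x^2(1-x)^2h(\xi)<0.003$. Part (i) gives

$$uR/t\ge(1-t/2)(G-L-0.003t),$$

and the right side decreases with $t$. It exceeds $0.0719$ at $\xi=0.96$, $t=0.05$, and it exceeds $0.0730$ at $\xi=0.98$, $t=0.3$. Both values are above the constant in Eq. (11).

(iii) Take $x=x_0/u$ with $x_0=0.12$, so that $x\le0.24$. As $\xi\to1$ we have $P_{kl}\to Q_{kl}$, and $Q_{00}=0$. Equation (8) then tends to

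$$\frac tu\,(1-x)^2\big[2x_0-h(x_0,2x_0^2)\big]\ge\frac tu\,(0.76)^2(0.1345)>0.077\,\frac tu .$$

This exceeds the bound (11), and the claim follows by continuity in $\xi$. ∎
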